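\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hot Spots are in the tips]{An elementary proof that Hot Spots\\ in convex domains are in the tips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger proved that the first nontrivial Neumann eigenfunction of a bounded, convex domain $\Omega \subset \mathbb{R}^2$ has all its global extrema within distance $c \cdot \inrad(\Omega)$ of the endpoints of any diameter. His argument uses Gaussian heat kernel bounds, reflected Brownian motion and the location of the nodal line. We give a short proof that uses none of these: the main step is to test the equation against a logarithm centered at the maximum. It applies directly to nonsmooth domains and multiple eigenvalues and gives $c = 300$.
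\end{abstract}

\maketitle

\section{Introduction and result}

\subsection{Introduction.} Consider a bounded, open, convex set $\Omega \subset \mathbb{R}^2$, its smallest positive Neumann eigenvalue $\mu_1$, and any real solution $\phi_1 \not\equiv 0$ of
\begin{align*}
-\Delta \phi_1 &= \mu_1 \phi_1 \quad \mbox{in}~\Omega,\\
\partial_\nu \phi_1 &= 0 \qquad \mbox{on}~\partial\Omega.
\end{align*}
The extrema of $\phi_1$ are the `hot spots' and `cold spots' of an insulated plate close to thermal equilibrium. A long, thin plate behaves like a rod, which suggests that they lie near its two ends. Steinerberger \cite{stein} confirmed this, with an error that depends only on the thickness of the plate. We give a simpler proof of his theorem.

\begin{thm}[Steinerberger \cite{stein}] There is a universal constant $c$ with the following property. If $\Omega \subset \mathbb{R}^2$ is a bounded, convex domain and $p_1, p_2 \in \overline{\Omega}$ satisfy $|p_1 - p_2| = \diam(\Omega)$, then every point of $\overline{\Omega}$ at which $\phi_1$ has a global maximum or minimum lies within distance $c \cdot \inrad(\Omega)$ of $\{p_1, p_2\}$.
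\end{thm}

We obtain $c = 300$ and have not tried to optimize this. On a long rectangle the maximum is attained along an entire short side, so no constant below $2$ is possible.

\subsection{Related results} Rauch's Hot Spots conjecture predicts that the extrema of $\phi_1$ lie on the boundary. Special cases were settled by Ba\~nuelos \& Burdzy \cite{bb}, Jerison \& Nadirashvili \cite{jn}, Atar \& Burdzy \cite{ab} and Judge \& Mondal \cite{jm}. There are counterexamples with holes (Burdzy \& Werner \cite{bw}) and convex ones in high dimensions (de Dios Pont \cite{ddp}). A recent preprint of OpenAI \cite{openai} proves the conjecture for smooth, simply connected planar domains, and Ba\~nuelos \cite{ban} extends this to Lipschitz domains. These last two statements do not say where on the boundary the extrema are, and we do not use them.

Closer to our subject, Jerison \cite{jer} located the nodal line of $\phi_1$ to within a multiple of the inradius in terms of the lengths of the cross-sections of $\Omega$. Rohleder \cite{roh}, following Miyamoto \cite{miya}, compared $\phi_1$ with a radial Bessel function to exclude interior critical points from a central region of $\Omega$; this localizes on the scale of the diameter.

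The only earlier proof of the Theorem that we know of is the original one. It derives from uniform two-sided heat kernel bounds that $\phi_1 \geq (1 - C\mu_1 \inrad(\Omega)^2) \max \phi_1$ on the cross-section through a maximum, and then studies the time at which reflected Brownian motion hits that cross-section, appealing to \cite{jer} for the sign of $\phi_1$. (For the extremum of larger modulus, the pointwise bound also follows from the gradient estimate of Li--Yau type, which Deng, Jiang \& Yang \cite{djy} prove for nonsmooth convex domains.) We keep from \cite{stein} the plan of finding a cross-section on which $\phi_1$ is large and then working on one side of it; the possibility of an elliptic approach to the first step is also raised there. The simplification comes from a one-sided logarithmic test function. It replaces the hitting time argument, and it needs only the crude bound $\phi_1 \geq \frac14 \max \phi_1$, which is much easier to obtain.

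\section{Proof}

\subsection{Outline.} Since $-\phi_1$ is also an eigenfunction, it suffices to consider a global maximum. We move it to the origin, rotate so that the segment $p_1p_2$ is horizontal, and dilate so that $\inrad(\Omega) = 1/6$. As $\phi_1$ has mean zero, $\phi_1(0) > 0$. We set $u = \phi_1/\phi_1(0)$ and $\mu = \mu_1$, so that
$$ u \leq u(0) = 1.$$
Points are written $z = (x,y)$, $B_R$ is the open disk $\{|z| < R\}$, and $N = \diam(\Omega)$. No point of $\Omega$ is farther than $N$ from $p_1$ or from $p_2$, so $\Omega$ lies between the vertical lines through these two points. Its projection onto the $x$-axis is thus an interval $(-a,b)$ with $a, b \geq 0$ and $a + b = N$. The \emph{fiber} over $x \in (-a,b)$ is the vertical cross-section of $\Omega$ at $x$, and $h(x)$ is its length. The goal is to bound
$$ L = \min(a,b).$$

We use only the weak form of the equation and the variational definition of $\mu$,
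\begin{align}
\int_\Omega \nabla u \cdot \nabla \psi &= \mu \int_\Omega u \psi && \mbox{for all}~\psi \in H^1(\Omega), \label{weak}\\
\int_\Omega |\nabla f|^2 &\geq \mu \int_\Omega f^2 && \mbox{for all}~f \in H^1(\Omega)~\mbox{with mean zero}, \label{var}
\end{align}
and the standard fact that $u$ is smooth in $\Omega$ and continuous on $\overline{\Omega}$. (Continuity, which the statement of the Theorem presupposes, holds for Neumann eigenfunctions of every bounded Lipschitz domain; see \cite[Theorem 3.14]{nittka}.) If $L$ is large, we reach a contradiction in two steps.

\smallskip
\textit{Part 1.} Near the origin, $u$ is close to $1$ on average, and it has too little energy to drop below $1/4$ on every fiber there. So $u \geq 1/4$ on some fiber.

\smallskip
\textit{Part 2.} By \eqref{var}, $u \geq 1/4$ on one whole side of that fiber. The integral of $u$ over this side is then $\gtrsim L \cdot h(0)$, while the logarithmic test function shows that it is $\lesssim h(0)$.

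\subsection{A Geometric Lemma} We first record what we need about the shape of $\Omega$.

\begin{lemma}\label{geo} We have $|y| \leq 1$ on $\overline\Omega$, $h \leq 1$ and $\mu \leq 48/N^2$. If $L > 0$ and $h_0 = h(0)$, then $\mu |\Omega| \leq 48 h_0/L$ and
\begin{equation}\label{conc}
h(x) \geq h_0 \left(1 - \frac{|x|}{L}\right), \qquad h(x) + h(-x) \leq 2h_0 \qquad \mbox{for}~|x| < L.
\end{equation}
\end{lemma}
\begin{proof}
If $z \in \overline{\Omega}$ has distance $d>0$ from the line $p_1p_2$, then the triangle $p_1p_2z$ has area $Nd/2$ and perimeter at most $3N$, hence inradius at least $d/3$. Thus $d \leq 1/2$, and $\overline\Omega$, which contains the origin, lies in a horizontal strip of height $1$.

The function $h$ is positive and concave, so $|\Omega| \geq \frac N2 \sup h$. Let $\bar{x}$ be the mean of $x$ over $\Omega$. The part of $\Omega$ where $|x - \bar{x}| \leq s$ has area at most $2s \sup h \leq 4s|\Omega|/N$, so
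$$ \int_\Omega (x - \bar{x})^2 \geq |\Omega| \int_0^{N/4} 2s \left(1 - \frac{4s}{N}\right) ds = \frac{N^2}{48} |\Omega|.$$
Now \eqref{var} with $f = x - \bar{x}$ gives $\mu \leq 48/N^2$. Concavity and positivity of $h$ also give \eqref{conc}, as well as $h(x) \leq h_0 (L + |x|)/L \leq h_0 N/L$ on all of $(-a,b)$. Hence $|\Omega| \leq h_0N^2/L$, and the bound on $\mu|\Omega|$ follows.
\end{proof}

The bound $\mu \lesssim N^{-2}$ is well known; for the sharp constant see Kr\"oger \cite{kroger}.

\subsection{A Logarithmic Estimate.} The next Lemma is the heart of the proof. The identity \eqref{green} behind it is a form of Green's representation formula, and the sign we exploit is the positivity of the double layer kernel of a convex domain, which goes back to C. Neumann \cite{neumann}. For $R \geq 2$ let
$$ \Omega_R^+ = \left\{z \in \Omega: x > 0,~|z| \geq R\right\} \qquad \mbox{and} \qquad J_R = \int_{\Omega \cap B_R} \log \frac{R}{|z|}.$$

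\begin{lemma}\label{log} For every $R \geq 2$,
$$ \mathrm{(i)} \quad \int_{\Omega \cap B_R} (1-u) \leq \frac{\mu R^2}{2} J_R \qquad \mbox{and} \qquad \mathrm{(ii)} \quad \int_{\Omega_R^+} u \log \frac{|z|}{R} \leq J_R.$$
\end{lemma}

\begin{figure}[h!]
\begin{tikzpicture}
\begin{scope}
\clip (-5.3,0) -- (-3,0.45) -- (2,0.4) -- (5.3,0) -- (3.5,-0.3) -- (-2,-0.4) -- cycle;
\fill[black!15] (0.3,0.1) circle (1.7);
\fill[black!15] (0.3,-1) rectangle (6,1);
\draw[thick, dashed] (0.3,0.1) circle (1.7);
\end{scope}
\draw[very thick] (-5.3,0) -- (-3,0.45) -- (2,0.4) -- (5.3,0) -- (3.5,-0.3) -- (-2,-0.4) -- cycle;
\filldraw (0.3,0.1) circle (0.05);
\node at (0.55,0.05) {$0$};
\node at (-5.6,0) {$p_1$};
\node at (5.6,0) {$p_2$};
\node at (0.3,-0.7) {$\Omega \cap B_R$};
\node at (3.3,-0.7) {$\Omega_R^+$};
\end{tikzpicture}
\caption{The test function for (ii) is $\log(R/|z|)$ on the shaded set and $0$ on the rest of $\Omega$.}
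\end{figure}

\begin{proof}
Let either $A = \Omega \cap B_t$ with $0 < t \leq R$, or $A = (\Omega \cap B_R) \cup \Omega_R^+$ with $t = R$ (see Fig. 1). In both cases $|z| = t$ on $\Omega \cap \partial A$; in the second case this is because $|y| \leq 1$ forces $\Omega \cap \{x = 0\} \subset B_R$. For $0 < \varepsilon < t$, the function
$$ \psi_\varepsilon = \mathbf{1}_A \log \frac{t}{\max(|z|, \varepsilon)}$$
is therefore Lipschitz on $\Omega$. By convexity, the open ray from the origin in direction $\theta$ meets $A$ in a segment $\{re^{i\theta}: 0 < r < \rho(\theta)\}$, where $\rho(\theta) = 0$ if the ray misses $A$. In polar coordinates, the factor $1/r$ in $\nabla \psi_\varepsilon$ cancels the Jacobian, and \eqref{weak} reads
$$ \mu \int_\Omega u \psi_\varepsilon = -\int_{\{\rho > \varepsilon\}} \int_{\varepsilon}^{\rho(\theta)} \partial_r u \, dr \, d\theta = \int_{\{\rho > \varepsilon\}} \left( u(\varepsilon e^{i\theta}) - u(\rho(\theta) e^{i\theta}) \right) d\theta.$$
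We let $\varepsilon \to 0$. Since $u$ is continuous on $\overline\Omega$, dominated convergence yields
\begin{equation}\label{green}
\mu \int_A u \log \frac{t}{|z|} = \int_0^{2\pi} \left( 1 - u(\rho(\theta) e^{i\theta}) \right) d\theta.
\end{equation}
The integrand on the right is nonnegative. For the second choice of $A$ this gives
$$ \int_{\Omega_R^+} u \log \frac{|z|}{R} \leq \int_{\Omega \cap B_R} u \log \frac{R}{|z|} \leq J_R,$$
which is (ii). For the first choice, the left side of \eqref{green} is at most $\mu J_R$. On the right we keep only the directions with $te^{i\theta} \in \Omega$, for which $\rho(\theta) = t$, and find
$$ \int_{\{\theta:\, te^{i\theta} \in \Omega\}} \left(1 - u(te^{i\theta})\right) d\theta \leq \mu J_R.$$
Multiplying by $t$ and integrating over $0 < t < R$ gives (i).
\end{proof}

\subsection{A variational ingredient.} The last Lemma is the argument of Courant's nodal domain theorem \cite[Chapter VI]{courant}, applied at a positive level. Variants of it appear in \cite{miya, roh}.

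\begin{lemma}\label{side} If $u \geq m$ on a fiber for some constant $m > 0$, then $u \geq m$ on at least one of the two parts into which that fiber divides $\Omega$.
\end{lemma}
\begin{proof}
The function $(m-u)_+ = \max(m-u,0)$ vanishes on the fiber, so its restrictions $f_1, f_2$ to the two parts, extended by zero, belong to $H^1(\Omega)$. Suppose that neither vanishes identically. Taking $\psi = f_j$ in \eqref{weak} gives
$$ \int_\Omega |\nabla f_j|^2 = -\mu \int_\Omega u f_j = \mu \int_\Omega (f_j - m) f_j < \mu \int_\Omega f_j^2.$$
As $f_1$ and $f_2$ live on disjoint sets, $f = f_1 - \kappa f_2$ satisfies $\int_\Omega |\nabla f|^2 < \mu \int_\Omega f^2$ for every $\kappa$. Choosing $\kappa$ so that $f$ has mean zero contradicts \eqref{var}.
\end{proof}

\subsection{Proof of the Theorem.}
\begin{proof}
One of $p_1, p_2$ is within distance $L + 1$ of the origin, and $300 \inrad(\Omega) = 50$. It is therefore enough to show $L < 49$. Suppose that $L \geq 49$. Then $N \geq 98$, so $\mu \leq 1/200$ by Lemma \ref{geo}. From $|z| \geq |x|$ and \eqref{conc} we get
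\begin{equation}\label{J}
J_2 \leq \int_0^2 \left(h(x) + h(-x)\right) \log \frac{2}{x} \, dx \leq 4h_0.
\end{equation}

\textit{Part 1.} We claim that $u \geq 1/4$ on some fiber in $Q = \{z \in \Omega: |x| < 1\}$. Note that $1.97 h_0 \leq |Q| \leq 2h_0$ by \eqref{conc}. Since $Q \subset B_2$, Lemma \ref{log}(i) and \eqref{J} give
$$ \int_Q (1-u) \leq 8 \mu h_0 \leq 0.04 h_0.$$
Taking $\psi = u_+$ in \eqref{weak} and using $0 \leq u_+ \leq 1$, we have $\int_\Omega |\nabla u_+|^2 = \mu \int_\Omega u_+^2 \leq \mu |\Omega|$. By Cauchy--Schwarz and Lemma \ref{geo},
$$ \int_Q |\nabla u_+| \leq \left( 2h_0 \cdot \frac{48 h_0}{49} \right)^{1/2} \leq 1.4 h_0.$$
If the claim fails, every fiber $F \subset Q$ contains a point where $u_+ < 1/4$, and hence $u - 1/4 \leq \int_F |\partial_y u_+| \, dy$ everywhere on $F$. Fibers have length at most $1$, so integration over $Q$ gives $\int_Q (u - 1/4) \leq \int_Q |\nabla u_+|$. Then
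$$ \frac34 |Q| = \int_Q (1-u) + \int_Q \left(u - \frac14\right) \leq 1.44 h_0,$$
that is, $|Q| \leq 1.92 h_0$. This contradiction proves the claim.

\smallskip
\textit{Part 2.} By Lemma \ref{side}, $u \geq 1/4$ on one side of the fiber just found. After reflecting in the $y$-axis if necessary, it is the right side. That side contains $\Omega_2^+$, where $x \geq \sqrt{3}$ because $|y| \leq 1$. The weight $\log(|z|/2)$ is nonnegative on $\Omega_2^+$ and exceeds $1$ for $x \geq 6$. So \eqref{J}, Lemma \ref{log}(ii) and \eqref{conc} give
$$ 4h_0 \geq \int_{\Omega_2^+} u \log \frac{|z|}{2} \geq \frac{h_0}{4} \int_6^L \left(1 - \frac{x}{L}\right) dx \geq \frac{h_0}{4} \left(\frac{L}{2} - 6\right).$$
Hence $L \leq 44$, contrary to our assumption.
\end{proof}

\section{A remark on opposite tips}
The same tools show that the maxima and the minima choose different tips: once $\diam(\Omega)/\inrad(\Omega)$ exceeds a universal constant, a global maximum and a global minimum cannot both lie within $300 \inrad(\Omega)$ of the same $p_j$.

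To see this, keep the normalization above, let $N \geq 1$, and let $E$ be the set of points of $\Omega$ at distance less than $1$ from $p_j$. It contains the image of $\Omega$ under the homothety with center $p_j$ and ratio $1/N$. Since $|\Omega| \geq \frac N2 \sup h \geq N/6$, we get $|E| \geq 1/(6N)$. If the maximum at the origin is within distance $50$ of $p_j$, then $E \subset B_{51}$. Lemma \ref{log}(i), the trivial bound $J_R \leq \int_{B_R} \log(R/|z|) = \pi R^2/2$ and $\mu \leq 48/N^2$ now give
$$ \int_E u = |E| - \int_E (1-u) \geq \frac{1}{6N} - \frac{C}{N^2}$$
with a universal $C$. For $N > 6C$, a maximum near $p_j$ therefore forces $\int_E \phi_1 > 0$. By the same argument for $-\phi_1$, a minimum near $p_j$ forces $\int_E \phi_1 < 0$, so the two cannot occur together.

\end{document}
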